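\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Unirationality of Quartics by linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_4\subset\mathbb{P}^{n+1}$ be a quartic over a field of characteristic
zero. A.~Massarenti proved that $X_4$ is unirational in two cases: when it is
not a cone and contains an $h$-plane, $h\geq 2$, meeting $\Sing(X_4)$ in
dimension at most $h-2$; and when it is general among the quartics that are
double along an $h$-plane, $h\geq 3$, and pass through a further rational
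point. We give a short self-contained proof in which the parametrizations are
found by solving linear equations. The second statement is obtained for
$h=2$ as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety over a field $k$ is called unirational if some projective space
dominates it by a rational map defined over $k$, and rational if the map can be
taken birational. Over an infinite field, such a map produces a Zariski dense
set of rational points.

For hypersurfaces of degree two and three a rational point is essentially all
that is needed: one projects a quadric from a smooth point, and cubics are
covered by a theorem of J.~Koll\'ar \cite{Kol02}. In higher degree the
constructions of U.~Morin \cite{Mor42}, A.~Predonzan \cite{Pre49}, and
J.~Harris, B.~Mazur, R.~Pandharipande \cite{HMP98} start from a large linear
subspace of the hypersurface. For quartics, A.~Massarenti showed that a small
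subspace suffices \cite[Theorem 1.1]{Mas23}. The purpose of this paper is to
give an elementary proof of his theorem. Theorems \ref{thDouble} and
\ref{thSimple} below combine into the following statement.

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero, and $\Lambda\subset\mathbb{P}^{n+1}$
an $h$-plane over $k$ with $2\leq h\leq n-1$. A quartic hypersurface
$X_4\subset\mathbb{P}^{n+1}$ is unirational over $k$ in each of the following
cases:
\begin{itemize}
\item[(i)] $\Lambda\subset X_4$, $\dim(\Lambda\cap\Sing(X_4))\leq h-2$, and
$X_4$ is not a cone;
\item[(ii)] $X_4$ is general among the quartics that are double along $\Lambda$
and pass through a given $k$-point $p\notin\Lambda$.
\end{itemize}
\end{thm}

The bound $h\leq n-1$ only excludes quartics containing a hyperplane. In
\cite{Mas23} part (ii) is stated for $h\geq 3$. The case $h=2$, which to our
knowledge is new over an arbitrary $k$, costs nothing extra here. It answers
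\cite[Question 1.3 (ii)]{Mas23} when $\Lambda$ is a plane, and it contains the
density theorem over number fields \cite[Theorem 1.2]{Mas23}:

\begin{Corollary}
Over a field $k$ of characteristic zero, a general quartic $3$-fold with a double
plane and a $k$-point off that plane is unirational. In particular its
$k$-points are Zariski dense.
\end{Corollary}

Our arguments say nothing about $h=1$.

\begin{Remark}
The only earlier proof we know is the one in \cite{Mas23}. There, (i) is
deduced from Koll\'ar's theorem on possibly singular cubics, applied over the
function field of the exceptional divisor above $\Lambda$. For (ii), one reduces
to $h=n-1$, passes by a Cremona transformation to a divisor of bidegree $(3,2)$,
applies a small modification described by J.~C.~Ottem \cite{Ott15}, and invokes
the unirationality of intersections of two quadrics \cite{CSS87}. Density for
$3$-folds needs a separate argument with elliptic surfaces, based on \cite{HT00}.

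None of these results is used below. We need only Bertini's smoothness theorem,
basic facts on differentials and smooth morphisms, and the projection of a
quadric from a point. Part (ii) comes down to three $2\times 2$ linear systems and
one example. Part (i) comes down to three linear equations and one derivative,
together with a degenerate case in which $X_4$ is visibly rational.
\end{Remark}

\begin{Remark}
Several of the underlying ideas are older. In Section \ref{secDouble} the final
base change is the criterion of F.~Enriques \cite[Proposition 10.1.1]{IP99}, and
the substitution (\ref{subst}) is the one used for a double point in
\cite[Lemma 3.17]{Mas23}. The idea of looking for a multisection where a cubic
polynomial is divisible by a given quadratic one is, in other language, that of
\cite[Proposition 3.2]{Mas22} and \cite[Proposition 3.9]{Mas23}. These papers
parametrize one such locus. We instead write down a single point of it, by the
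classical osculating plane construction related to Fermat's double equations
\cite[Chapter II]{Wei84}, and let the quadratic polynomial move.

In Section \ref{secSimple} we use the residual point of a line with triple
contact. This goes back to B.~Segre \cite{Seg60}, and has been developed in all
degrees, for lines based on a linear subspace, by R.~Cheng \cite{Che25}. Cheng
proves that the residual map is dominant when the lines of the hypersurface
through points of the subspace form a family of the expected dimension
\cite[Proposition 1.7]{Che25}. Lemmas \ref{dominant} and \ref{degenerate}
replace that hypothesis by a dichotomy valid for every quartic in (i).
\end{Remark}

\subsection*{Conventions and organization of the paper}
As in \cite{Mas23}, all fields have characteristic zero. Rationality and
unirationality are meant over $k$. A property holds for a general member of a
family if it holds on a non-empty Zariski open subset of the parameter space. We
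allow parametrizations with more parameters than the dimension: $k$ being
infinite, one can then restrict to a general linear subspace of the right
dimension. Section \ref{secDouble} proves Theorem \ref{main} (ii), and Section
\ref{secSimple}, which is independent of it, proves Theorem \ref{main} (i).

\section{Quadric bundles and Quartics with a double subspace}\label{secDouble}

Let $K$ be a field and $r\geq 3$. Consider a quadratic form in
$z=(z_0,\dots,z_r)$, depending on a variable $t$, of the shape
\begin{equation}\label{form}
G(z)=t^3z_0z_1+t^2Q_2(z)+tQ_1(z)+Q_0(z),\qquad Q_i\in K[z_0,\dots,z_r]_2,
\end{equation}
and let $B(z,z')=G(z+z')-G(z)-G(z')$ be its bilinear form. Take a second variable
$s$, let $e_0,\dots,e_r$ be the standard basis of $K(s)^{r+1}$, and set
$$
e=se_2+e_3,\qquad u=G(e),\qquad R=K(s)[t]/(u).
$$
On $K(s)^{r+1}$ the values of $G$ and $B$ are polynomials in $t$ of degree at most
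three, while $u$ has degree at most two. We write $\equiv$ for equality in $R$.

\begin{Lemma}\label{identity}
Suppose that $v,w\in K(s)^{r+1}$ and $\beta,\gamma\in K(s)$ satisfy
\begin{equation}\label{systems}
B(e,v)\equiv 0,\qquad B(e,w)\equiv G(v),\qquad
G(w)+\beta B(v,w)+\gamma G(v)\equiv 0.
\end{equation}
Then the vector $q=w+\beta v+(\gamma-\beta^2)e$ satisfies $G(q)\equiv 0$.
\end{Lemma}
\begin{proof}
Since $G(e)\equiv B(e,v)\equiv 0$, expanding gives
\begin{align*}
G(q)&\equiv G(w)+\beta B(v,w)+\beta^2G(v)+(\gamma-\beta^2)B(e,w)\\
&\equiv G(w)+\beta B(v,w)+\gamma G(v)\equiv 0.\qedhere
\end{align*}
\end{proof}

The congruences (\ref{systems}) are linear in $v$, in $w$ and in $(\beta,\gamma)$
respectively, so they can be solved one after the other as long as the relevant
determinants do not vanish.

\begin{Definition}\label{good}
We call $G$ \emph{good} if it satisfies the following successive conditions.
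\begin{itemize}
\item[(a)] $\deg_t u=2$, and $B(e,e_0),B(e,e_1)$ is a $K(s)$-basis of $R$.
\end{itemize}
Then the first two congruences in (\ref{systems}) have unique solutions
$v\in e_2+\langle e_0,e_1\rangle$ and $w\in\langle e_0,e_1\rangle$.
\begin{itemize}
\item[(b)] $B(v,w),G(v)$ is a $K(s)$-basis of $R$.
\end{itemize}
Then the third congruence determines $\beta,\gamma$, and by Lemma \ref{identity}
we have $G(q)=(\lambda t-\mu)u$ with $\lambda,\mu\in K(s)$.
\begin{itemize}
\item[(c)] $\lambda\neq 0$, and $\tau=\mu/\lambda\in K(s)$ is not constant.
\item[(d)] $G$ is non-degenerate as a quadratic form over $K(t)$.
\end{itemize}
\end{Definition}

\begin{Remark}
In the $\mathbb{P}^3$ spanned by $e_0,\dots,e_3$ the condition $G\equiv 0$ defines
an intersection of two quadrics through $e$. Its tangent line at $e$ is
$\langle e,v\rangle$, its osculating plane is $\langle e,v,w\rangle$, and $q$ is
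its fourth point on that plane. This explains Lemma \ref{identity}, but is not
needed in the proofs.
\end{Remark}

\begin{Lemma}\label{open}
There is a polynomial $\Delta$ over $\mathbb{Q}$, in $s$, $t$ and the coefficients
of the $Q_i$, such that over any $K$ the form $G$ is good if and only if
$\Delta(G)\neq 0$ in $K[s,t]$. Moreover, $\Delta$ is not identically zero.
\end{Lemma}
\begin{proof}
Goodness is the non-vanishing of five quantities: the coefficient of $t^2$ in $u$,
the determinants of the pairs in (a) and (b) with respect to the basis $1,t$, the
Wronskian $\lambda\,\partial_s\mu-\mu\,\partial_s\lambda$, and the discriminant of
$G$. By division by $u$ and Cramer's rule, each of them is a universal polynomial
divided by a product of powers of the preceding ones. Let $\Delta$ be the product
of these five polynomials.

It remains to exhibit one good form. Take
$$
G=(tz_0+z_3)(t^2z_1+z_3)+tz_2(tz_2+z_3)+z_4^2+\dots+z_r^2.
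$$
The four linear factors are independent over $K(t)$, so (d) holds. We have
$$
u=s^2t^2+st+1,\quad B(e,e_0)=t,\quad B(e,e_1)=t^2,\quad B(e,e_2)=t+2st^2.
$$
Since $t$ is a unit of $R$, any two consecutive powers of $t$ form a basis. This
gives (a), and
$$
v=e_2-e_0-2se_1,\qquad G(v)=2st^3+t^2\equiv-\tfrac{2}{s}t-t^2,\qquad
w=-\tfrac{2}{s}e_0-e_1.
$$
Next, $B(v,w)=5t^3$ and $G(w)=\frac{2}{s}t^3$. So (b) holds, $\beta=-\frac{2}{5s}$
and $\gamma=0$. Hence $-25s^2q=(40s,5s^2,14s,4,0,\dots,0)$, and the value of $G$ at
this vector is
$$
200s^3t^3+216s^2t^2+216st+16=(200st+16)\,u.
$$
Thus $\tau=-\frac{2}{25s}$, which proves (c).
\end{proof}

\begin{Proposition}\label{quadric}
Let $G$ be good, and $\mathcal{Q}=\{G=0\}\subset\mathbb{P}^r_{K(t)}$. The function
field of $\mathcal{Q}$ is contained in a purely transcendental extension of $K$.
\end{Proposition}
\begin{proof}
By (c), $t\mapsto\tau$ embeds $K(t)$ in $K(s)$, and $q\neq 0$. Since
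$G(q)=(\lambda t-\mu)u$ vanishes at $t=\tau$, the vector $q$ is a rational point of
$\mathcal{Q}\times_{K(t)}K(s)$. This quadric is smooth by (d), so projection from
$q$ shows that it is rational over $K(s)$.
\end{proof}

We can now prove the second part of Theorem \ref{main}.

\begin{thm}\label{thDouble}
Let $\Lambda\subset\mathbb{P}^{n+1}$ be an $h$-plane with $2\leq h\leq n-1$, and
$p\notin\Lambda$ a $k$-point. A general quartic $X_4$ that is double along $\Lambda$
and passes through $p$ is unirational.
\end{thm}
\begin{proof}
Set $m=n-h\geq 1$, and choose coordinates $x_0,\dots,x_m,y_0,\dots,y_h$ with
$\Lambda=\{x_0=\dots=x_m=0\}$ and $p=[1:0:\dots:0]$. The quartics in question are
defined by the forms
$$
F=x_0^3A_1+x_0^2A_2+x_0A_3+A_4,\qquad A_i\in k[x_1,\dots,x_m,y_0,\dots,y_h]_i,
$$
of degree at most two in $y$. On the open set where $A_1$ involves $y_0$, we may
take $A_1$ as a coordinate in place of $y_0$. This preserves $\Lambda$ and $p$, and
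retracts that open set onto the affine space of forms with $A_1=y_0$. So it suffices
to treat a general $F$ with $A_1=y_0$. Such an $F$ is absolutely irreducible, since
$x_0^3y_0+x_1^4$ is.

Let $K=k(\xi_2,\dots,\xi_m)$, with $K=k$ if $m=1$. Since $F$ has degree at most two
in $y$, we can write
\begin{equation}\label{subst}
F(tz_0,\,z_0,\,\xi_2z_0,\dots,\xi_mz_0,\,z_1,\dots,z_{h+1})=z_0^2\,G_\xi(z),
\end{equation}
where $G_\xi$ has the shape (\ref{form}), with $r=h+1\geq 3$ and coefficients
polynomial in $\xi$. Its specialization $G_0$ at $\xi=0$ is an arbitrary form of
this shape over $k$: for $i\leq 2$ and a monomial $M$ of degree $d\leq 2$, the term
$t^iz_0^{2-d}M(z_1,\dots,z_{h+1})$ comes from $x_0^ix_1^{4-i-d}M(y)$. By Lemma
\ref{open}, $\Delta(G_0)\neq 0$ for general $F$. A fortiori $\Delta(G_\xi)\neq 0$,
so $G_\xi$ is good over $K$.

Setting $z_0=1$ in (\ref{subst}) gives the equation of $X_4$ in the chart $x_1=1$.
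Hence $k(X_4)$ is the function field of the quadric $\{G_\xi=0\}$ over $K(t)$. As
$K$ is purely transcendental over $k$, Proposition \ref{quadric} finishes the proof.
\end{proof}

\section{Asymptotic lines and Quartics containing a subspace}\label{secSimple}

In this section $X_4=\{F=0\}$ contains an $h$-plane $\Lambda$ with $h\geq 2$, and
$\Sigma=\Lambda\cap\Sing(X_4)$ has dimension at most $h-2$. Points are taken over
$\overline{k}$ unless stated otherwise. The form $F$ is absolutely irreducible: if
$F=F'F''$ were a proper factorization with $F'$ vanishing on $\Lambda$, then
$\Sigma$ would contain $\Lambda\cap\{F''=0\}$, of dimension at least $h-1$.

Choose coordinates $x=(x_0,\dots,x_{n-h})$, $y=(y_0,\dots,y_h)$ with
$\Lambda=\{x=0\}$, and write
$$
F=F_1+F_2+F_3+F_4,\qquad F_1=\sum_i x_iC_i(y),
$$
where $F_i$ has degree $i$ in $x$ and $4-i$ in $y$. Then $\Sigma$ is the common zero
locus of the $C_i$, that is, the base locus of the linear system of cubics
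$D_x=\{F_1(x,\cdot)=0\}\subset\Lambda$. So this system has no fixed component, and by
Bertini's theorem a general $D_x$ is smooth outside $\Sigma$, hence reduced.

For $v\in\mathbb{A}^{h+1}$ put $\partial_v=\sum_jv_j\,\partial/\partial y_j$.
Taylor's formula reads
\begin{equation}\label{taylor}
F(x,v+sy)=s^3P_1+s^2P_2+sP_3+F(x,v),
\end{equation}
where, with the right hand sides evaluated at $(x,y)$,
$$
P_1=F_1,\qquad P_2=\partial_vF_1+F_2,\qquad
P_3=\tfrac12\partial_v^2F_1+\partial_vF_2+F_3.
$$
The equation $P_1=0$ is linear in $x$, the equation $P_2=0$ is linear in $v$, and
once both hold (\ref{taylor}) is linear in $s$. Accordingly, set
\begin{align*}
E&=\{(x,y)\in\mathbb{A}^{n+2}\mid P_1=0,\ \nabla_yF_1\neq 0,\
C_i(y)\neq 0\text{ for some }i\},\\
W&=\{(x,y,v)\in E\times\mathbb{A}^{h+1}\mid P_2=0\}.
\end{align*}
The set $E$ is open in a vector bundle over an open subset of $\mathbb{A}^{h+1}$, and
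it is non-empty because it contains $(x,y)$ for $x$ general and
$[y]\in D_x\setminus\Sigma$. Moreover, $W\rightarrow E$ is a Zariski locally trivial
bundle of affine spaces. Hence $W$ is geometrically irreducible and rational over $k$.

The directions of the fiber of $W$ over $(x,y)$ are the vectors $a$ with
$\partial_aF_1(x,y)=0$. The key observation is that differentiating $P_3$ in $v$ is
the same as differentiating $P_2$ in $y$:
\begin{equation}\label{key}
\frac{d}{d\varepsilon}P_3(x,y,v+\varepsilon a)\Big|_{\varepsilon=0}
=\partial_a\partial_vF_1+\partial_aF_2=\partial_aP_2.
\end{equation}

\begin{Lemma}\label{dominant}
Let $\widehat{X}_4\subset\mathbb{A}^{n+2}$ be the affine cone over $X_4$. If $P_3$ is
non-constant on some fiber of $W\rightarrow E$, then the rational map
$$
\varphi:W\dashrightarrow\widehat{X}_4,\qquad
(x,y,v)\mapsto\Big(x,\;v-\frac{F(x,v)}{P_3}\,y\Big)
$$
is dominant.
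\end{Lemma}
\begin{proof}
The map is defined on $W^\circ=W\cap\{P_3\neq 0\}$, and lands in $\widehat{X}_4$ by
(\ref{taylor}). On the given fiber choose a point $(x,y,v)$ and a direction $a$ such
that both $P_3$ and its derivative (\ref{key}) are non-zero. By (\ref{taylor}), the
fiber consists of the $v$ for which $s\mapsto F(x,v+sy)$ has degree at most one, and
$P_3$ is the slope of this function. So the translations $v\mapsto v+cy$ preserve
both the fiber and the function $P_3$ on it. After such a translation we may also
assume $F(x,v)=0$.

At this point $\nabla_yP_1\neq 0$, $\partial_aP_1=0$ and $\partial_aP_2\neq 0$. Thus
the Jacobian of $(P_1,P_2)$ with respect to $y$ has rank two, and the projection
$$
\pi:W^\circ\rightarrow\mathbb{A}^{n+2},\qquad (x,y,v)\mapsto(x,v)
$$
is smooth there. Smooth morphisms are open, so $\pi(W^\circ)$ contains an open
neighborhood $U$ of $(x,v)\in\widehat{X}_4$. On $\pi^{-1}(\widehat{X}_4)$ we have
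$\varphi=\pi$. Hence the image of $\varphi$ contains $U\cap\widehat{X}_4$, which is
dense in the irreducible variety $\widehat{X}_4$.
\end{proof}

\begin{Lemma}\label{degenerate}
If $P_3$ is constant on every fiber of $W\rightarrow E$ then, after a $k$-linear
change of the coordinates $y$, neither $F_1$ nor $F_2$ involves $y_h$.
\end{Lemma}
\begin{proof}
By (\ref{key}) the hypothesis says that
\begin{equation}\label{flat}
\partial_a\partial_vF_1+\partial_aF_2=0\quad
\text{whenever }(x,y,v)\in W\text{ and }\partial_aF_1(x,y)=0.
\end{equation}
Comparing two points $v$ and $v+b$ of a fiber, we get $\partial_a\partial_bF_1=0$
whenever $\partial_aF_1=\partial_bF_1=0$ at $(x,y)\in E$. For general $x$, this
means that the Gauss map $[y]\mapsto[\nabla_yF_1]$ of $D_x\setminus\Sigma$ has zero
differential. It is therefore constant on each component, and $D_x$ is a union of
three distinct hyperplanes $H_1,H_2,H_3$ of $\Lambda$.

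The $(h-2)$-planes $H_i\cap H_j$ lie in $\Sing(D_x)\subset\Sigma$, and $\Sigma$
contains only finitely many $(h-2)$-planes. Since the linear system has no fixed
component, a general $D_x$ contains none of the finitely many hyperplanes spanned by
two of them. So the three intersections $H_i\cap H_j$ are one and the same
$(h-2)$-plane $M=\Sing(D_x)$. By finiteness, some $M$ occurs for a Zariski dense set
of $k$-rational $x$. This $M$ is defined over $k$, and we may assume
$M=\{y_0=y_1=0\}$. Then $F_1(x,\cdot)$ involves only $y_0,y_1$ for a dense set of $x$,
hence for all $x$. As $h\geq 2$, we obtain $\partial F_1/\partial y_h=0$.

We may now take $a=(0,\dots,0,1)$ in (\ref{flat}), and find that
$\partial F_2/\partial y_h$ vanishes on $E$. For general $x$ it is thus a linear form
in $y$ vanishing on $H_1\cup H_2\cup H_3$. Hence $\partial F_2/\partial y_h=0$.
\end{proof}

The two lemmas give the first part of Theorem \ref{main}.

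\begin{thm}\label{thSimple}
Let $X_4\subset\mathbb{P}^{n+1}$ be a quartic which is not a cone and contains an
$h$-plane $\Lambda$, with $h\geq 2$ and $\dim(\Lambda\cap\Sing(X_4))\leq h-2$. Then
$X_4$ is unirational.
\end{thm}
\begin{proof}
In the case of Lemma \ref{dominant} the rational variety $W$ dominates
$\widehat{X}_4$, and hence $X_4$, by a map defined over $k$. Otherwise Lemma
\ref{degenerate} applies. Since $F_3+F_4$ has degree at most one in $y$, we then have
$F=y_hA+A'$ with $A$ and $A'$ independent of $y_h$. As $X_4$ is not a cone, $A\neq 0$,
and solving for $y_h$ shows that $X_4$ is rational.
\end{proof}

\begin{thebibliography}{HMP98}

\bibitem[Che25]{Che25}
R.~Cheng, \emph{Unirationality of hypersurfaces via highly tangent lines},
arXiv:2511.07545, 2025.

\bibitem[CSS87]{CSS87}
J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, and P.~Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces. I},
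J. Reine Angew. Math. \textbf{373} (1987), 37--107.

\bibitem[HMP98]{HMP98}
J.~Harris, B.~Mazur, and R.~Pandharipande, \emph{Hypersurfaces of low degree},
Duke Math. J. \textbf{95} (1998), no.~1, 125--160.

\bibitem[HT00]{HT00}
J.~Harris and Y.~Tschinkel, \emph{Rational points on quartics},
Duke Math. J. \textbf{104} (2000), no.~3, 477--500.

\bibitem[IP99]{IP99}
V.~A.~Iskovskikh and Y.~G.~Prokhorov, \emph{Fano varieties}, Algebraic geometry V,
Encyclopaedia Math. Sci., vol.~47, Springer, Berlin, 1999.

\bibitem[Kol02]{Kol02}
J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces},
J. Inst. Math. Jussieu \textbf{1} (2002), no.~3, 467--476.

\bibitem[Mas22]{Mas22}
A.~Massarenti, \emph{On the unirationality of quadric bundles},
arXiv:2204.08793, 2022.

\bibitem[Mas23]{Mas23}
A.~Massarenti, \emph{Quartic and quintic hypersurfaces with dense rational points},
Forum Math. Sigma \textbf{11} (2023), e55. Statements are numbered as in
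arXiv:2212.14626.

\bibitem[Mor42]{Mor42}
U.~Morin, \emph{Sull'unirazionalit\`a dell'ipersuperficie algebrica di qualunque
ordine e dimensione sufficientemente alta}, Atti Secondo Congresso Un. Mat. Ital.
(Bologna, 1940), Rome, 1942, pp.~298--302.

\bibitem[Ott15]{Ott15}
J.~C.~Ottem, \emph{Birational geometry of hypersurfaces in products of projective
spaces}, Math. Z. \textbf{280} (2015), no.~1-2, 135--148.

\bibitem[Pre49]{Pre49}
A.~Predonzan, \emph{Sull'unirazionalit\`a della variet\`a intersezione completa di
pi\`u forme}, Rend. Sem. Mat. Univ. Padova \textbf{18} (1949), 163--176.

\bibitem[Seg60]{Seg60}
B.~Segre, \emph{Variazione continua ed omotopia in geometria algebrica},
Ann. Mat. Pura Appl. (4) \textbf{50} (1960), 149--186.

\bibitem[Wei84]{Wei84}
A.~Weil, \emph{Number theory: an approach through history from Hammurapi to
Legendre}, Birkh\"auser, Boston, 1984.

\end{thebibliography}

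\end{document}
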